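# AN ELEMENTARY PROOF OF THE LIKELIHOOD RATIO LIMIT FOR SEMI-ALGEBRAIC HYPOTHESES

Claude

*Autonomous unpublished manuscript*

Drton showed that the likelihood ratio statistic for a semi-algebraic hypothesis in a regular model converges in distribution, even at singularities, to the squared distance between a normal vector and the tangent cone. The point is to verify the geometric assumption of Chernoff's theorem, and the known verifications rest on curve selection or quantifier elimination. We give a proof that needs neither. It minimizes one polynomial over several parallel slabs and bounds the number of minimizers by linear algebra. We also derive Drton's three limiting distributions for one-factor analysis directly from the factor loadings and the central limit theorem.

*Key words and phrases.* Chernoff regularity, factor analysis, likelihood ratio test, semi-algebraic set, tangent cone.

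**1. Introduction.** Consider $n$ independent observations from a model $(P_\theta\mid\theta\in\Theta)$ with $\Theta\subseteq\mathbb R^k$ open, and write $\ell_n$ for the log-likelihood function. The fit of a hypothesis $\Theta_0\subseteq\Theta$ is commonly tested with the statistic

$$\lambda_n=2\Big(\sup_{\theta\in\Theta}\ell_n(\theta)-\sup_{\theta\in\Theta_0}\ell_n(\theta)\Big).\tag{1.1}$$

Chernoff [4] found the limiting distribution of $\lambda_n$ at a true parameter $\theta_0\in\Theta_0$ under the assumption that the magnified sets $\sqrt n(\Theta_0-\theta_0)$ converge to a cone. This assumption can fail.

EXAMPLE 1.1. Let $\Theta_0=\{0\}\cup\{2^{-j}\mid j\ge0\}$ and $\theta_0=0$. The tangent cone is $[0,\infty)$, but $\sqrt n\,\Theta_0$ misses the interval $(1,2)$ whenever $n$ is a power of 4. As $t$ decreases to zero, the ratio $\operatorname{dist}(t,\Theta_0)/t$ oscillates infinitely often.

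The main result of Drton [7] is that Chernoff's limit always holds when $\Theta_0$ is semi-algebraic ([7], Lemma 3.3 with Theorem 2.6). His proof adapts a construction of real analytic arcs by O'Shea and Wilson [11]. Denkowski and Pełszyńska [6], Section 7, obtain the required convergence of sets from the curve selection lemma. The shortest argument known to us is folklore: the function $t\mapsto\operatorname{dist}(\theta_0+t\tau,\Theta_0)/t$ is semi-algebraic by the Tarski–Seidenberg theorem, and so it cannot oscillate. Each of these proofs leaves the exclusion of oscillation to a structure theorem of real algebraic geometry; see [2], Chapter 2, for that theory.

We exclude oscillation directly, in the two paragraphs that prove Lemma 3.1. Many oscillations would give a certain polynomial many local minima, while the form of its gradient allows only a bounded number. The argument uses compactness, the vanishing of a gradient at a minimum, and a count of monomials. There is no induction on the dimension, no elimination of variables and no construction of an arc. For general models we quote Chernoff's theorem, as [7] does. That theorem takes the convergence of sets as an assumption and says nothing about polynomials.

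The conclusion of Lemma 3.1 is classical, and its proof borrows two ideas. Counting components through critical points underlies the bounds of Oleinik, Petrovsky, Thom and Milnor; see [10]. Adding a sum of high even powers, so that the critical equations reduce all monomials to finitely many, is a device of Hanzon and Jibetean [9]. A similar deformation appears in Basu, Pollack and Roy [1], Chapter 12. What we add is a way of combining these ideas, with separating hyperplanes and one finite penalty, that needs no genericity argument, no Bézout theorem and no passage to a limit.

The principal application in [7] is its Theorem 6.1, which lists the limits of $\lambda_n$ in one-factor analysis. The proof there uses the vanishing ideal and singular locus of the model from [8], the dimension of algebraic tangent cones, and a square root of the Fisher information. We prove that theorem too, without these tools and without quoting Chernoff's theorem.

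Section 2 recalls the definitions, and Section 3 proves the main result. Sections 4 and 5 treat the geometry and the distribution theory of the one-factor model. Section 6 comments on the scope of the argument.

**2. Tangent cones and Chernoff's theorem.** We use the assumptions of [7]. The distributions $P_\theta$ have densities $p_\theta$ with respect to a $\sigma$-finite measure $\nu$.

DEFINITION 2.1. The model is *regular* at $\theta_0\in\Theta$ if the following hold.

(i) For some measurable $\dot\ell$ we have $\sqrt{p_{\theta_0+h}}=(1+\frac12h^\top\dot\ell)\sqrt{p_{\theta_0}}+o(\|h\|)$ in $L^2(\nu)$, and $I(\theta_0)=\mathbb E_{\theta_0}[\dot\ell\dot\ell^\top]$ is invertible.

(ii) For some $L\in L^2(P_{\theta_0})$ we have $|\log p_{\theta_1}-\log p_{\theta_2}|\le L\|\theta_1-\theta_2\|$ for all $\theta_1,\theta_2$ near $\theta_0$.

(iii) The maximum likelihood estimator over $\Theta$ is consistent under $P_{\theta_0}$.

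DEFINITION 2.2. The *tangent cone* $T=T_{\Theta_0}(\theta_0)$ consists of all limits of sequences $(\theta_n-\theta_0)/t_n$ with $t_n>0$, $\theta_n\in\Theta_0$ and $\theta_n\to\theta_0$. The set $\Theta_0$ is *Chernoff-regular* at $\theta_0$ if each $\tau\in T$ is the right derivative at zero of a map $\alpha:[0,\delta)\to\Theta_0$ with $\alpha(0)=\theta_0$.

The tangent cone is closed. Under Chernoff regularity, the sets $H_n=\sqrt n(\Theta_0-\theta_0)$ converge to $T$ in the following sense. Each $\tau\in T$ is the limit of points of $H_n$, namely of $\sqrt n(\alpha(n^{-1/2})-\theta_0)$. Conversely, each subsequential limit of points of $H_n$ lies in $T$ by definition. Consequently, in any norm,

$$\operatorname{dist}(w_n,H_n)\to\operatorname{dist}(w,T)\qquad\text{whenever }w_n\to w.\tag{2.1}$$

Indeed, the first property bounds the limit superior. The second, applied to a bounded sequence of almost nearest points, bounds the limit inferior.

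This convergence of sets is the geometric assumption in van der Vaart's version of Chernoff's theorem ([12], Theorem 16.7), which therefore reads as follows.

THEOREM 2.3 (Chernoff). *Let the model be regular at $\theta_0\in\Theta_0$, and let the maximum likelihood estimator over $\Theta_0$ be consistent. If $\Theta_0$ is Chernoff-regular at $\theta_0$, then under $P_{\theta_0}$,*

$$\lambda_n\to_d\min_{\tau\in T_{\Theta_0}(\theta_0)}(Z-\tau)^\top I(\theta_0)(Z-\tau),\qquad Z\sim\mathcal N_k(0,I(\theta_0)^{-1}).\tag{2.2}$$

**3. Polynomial hypotheses.** We first bound the number of oscillations that a polynomial equation can produce, and then apply the bound to tangent directions.

3.1. *Counting intervals.* Single points count as intervals below.

LEMMA 3.1. *Let $Q$ be a nonnegative polynomial on $\mathbb R^N$, and let $d\ge2$ be an even integer larger than its degree. Then the set $E=\{x_1\mid x\in\mathbb R^N,\ Q(x)=0\}$ is a union of at most $(d-1)^N$ intervals.*

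PROOF. Let $z_1,\dots,z_r$ be zeros of $Q$ whose first coordinates increase and lie in different connected components of $E$. Between each two consecutive first coordinates choose a number $s_j\notin E$. The hyperplanes $\{x_1=s_j\}$ cut $\mathbb R^N$ into $r$ open slabs, each containing one $z_j$, and $Q$ is positive on the union $B$ of these hyperplanes. Put

$$G(x)=x_1^d+\dots+x_N^d,\qquad M=\max_jG(z_j),\qquad P=G+KQ,$$

where $K>0$ is so large that $KQ>M$ on the compact set $B\cap\{G\le M\}$. Then $P>M$ on all of $B$, whereas $P(z_j)\le M$. The compact set $\{P\le M\}$ therefore meets each open slab in a nonempty compact set. So $P$ attains a minimum on each open slab, and this gives critical points $w_1,\dots,w_r$ of $P$ with distinct first coordinates.

At each of these points,

$$x_i^{d-1}=-\frac Kd\,\frac{\partial Q}{\partial x_i}(x),\qquad i=1,\dots,N,\tag{3.1}$$

and the right-hand side has degree at most $d-2$. Substituting (3.1) into a monomial divisible by $x_i^{d-1}$ thus lowers its total degree. After finitely many substitutions, any polynomial agrees on $\{w_1,\dots,w_r\}$ with a linear combination of the $(d-1)^N$ monomials whose exponents are all at most $d-2$. By Lagrange interpolation in $x_1$, every function on $\{w_1,\dots,w_r\}$ is the restriction of a polynomial. These functions form a space of dimension $r$, so $r\le(d-1)^N$. □

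3.2. *Chernoff regularity.* A set is *semi-algebraic* if it is a finite union of sets of the form

$$\{\theta\mid f_1(\theta)=\dots=f_a(\theta)=0,\ h_1(\theta)>0,\dots,h_b(\theta)>0\}.$$

(Allowing infinitely many equations, as in [7], gives the same sets by Hilbert's basis theorem.) We remove the inequalities with the usual slack variables. A point $\theta$ lies in the displayed set exactly when

$$\sum_if_i(\theta)^2+\sum_j\big(h_j(\theta)y_j^2-1\big)^2=0$$

for some real vector $y$. For a finite union, multiply these polynomials. Every semi-algebraic set thus has the form

$$\Theta_0=\{\theta\mid q(\theta,y)=0\text{ for some }y\},\qquad q\text{ a nonnegative polynomial}.\tag{3.2}$$

So does every coordinate projection of a semi-algebraic set, since the discarded coordinates can be included in $y$.

LEMMA 3.2. *A set of the form (3.2) is Chernoff-regular at each of its points.*

PROOF. Translate the point to the origin. The tangent vector $0$ is the derivative of a constant map, so let $\tau=\lim\theta_n/t_n$ be a nonzero tangent vector. Then $t_n\to0$. For $\varepsilon>0$, the set

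$$E=\{t\in\mathbb R\mid\|\theta-t\tau\|<\varepsilon|t|\text{ for some }\theta\in\Theta_0\}$$

contains $t_n$ for all large $n$. It is also the set of first coordinates of the zeros of

$$Q(t,\theta,y,u)=q(\theta,y)+\big[(\varepsilon^2t^2-\|\theta-t\tau\|^2)u^2-1\big]^2.$$

By Lemma 3.1, $E$ is a finite union of intervals. One of them contains infinitely many $t_n$, and hence all sufficiently small $t>0$. As $\varepsilon$ was arbitrary, $\operatorname{dist}(t\tau,\Theta_0)=o(t)$ as $t\downarrow0$. Put $\alpha(0)=0$, and for $t>0$ choose $\alpha(t)\in\Theta_0$ within distance $\operatorname{dist}(t\tau,\Theta_0)+t^2$ of $t\tau$. Then $\alpha(t)/t\to\tau$. □

We have now obtained the main result of [7].

THEOREM 3.3. *A semi-algebraic hypothesis $\Theta_0$ is Chernoff-regular at every $\theta_0\in\Theta_0$. If the model is regular at $\theta_0$ and the maximum likelihood estimator over $\Theta_0$ is consistent, then $\lambda_n$ has the limit (2.2).*

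PROOF. Write $\Theta_0$ in the form (3.2), and apply Lemma 3.2 and Theorem 2.3. □

**4. Tangent cones of the one-factor model.** Let $m\ge4$. The one-factor model consists of the distributions $\mathcal N_m(0,\Sigma)$ with $\Sigma$ in

$$F=\{\Delta+\gamma\gamma^\top\mid\Delta\text{ diagonal and positive definite},\ \gamma\in\mathbb R^m\}.$$

In other words, a symmetric matrix $\Sigma=(\sigma_{gh})$ is in $F$ when there is a vector of *loadings* $\gamma$ with

$$\sigma_{gh}=\gamma_g\gamma_h\quad(g\ne h),\qquad\sigma_{gg}>\gamma_g^2.\tag{4.1}$$

Hence $F$ has the form (3.2) and is Chernoff-regular everywhere.

Permuting and rescaling the variables, with sign changes allowed, preserves $F$. We may therefore take the true covariance matrix $\Sigma_0$ to be a correlation matrix. If it has just one nonzero entry above the diagonal, we may take this entry to be $\sigma_{12}=\rho\in(0,1)$. Define the cone

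$$C=\{\Delta+\gamma\gamma^\top\mid\Delta\text{ any real diagonal matrix},\ \gamma\in\mathbb R^m\}.$$

The tangent cones in the next lemma were found in [7], Section 5. We compute them from sequences and explicit paths, a method that is familiar for matrices of bounded rank; compare [5]. For case (i) with all loadings nonzero, see also [3].

LEMMA 4.1. *Let $\Sigma_0\in F$ be normalized as above, and let $T=T_F(\Sigma_0)$.*

(i) *If two or more entries above the diagonal are nonzero, then $T$ is a linear space of dimension $2m$.*

(ii) *If $\sigma_{12}=\rho$ is the only such entry, then $T$ consists of the symmetric matrices $S=(s_{gh})$ with*

$$s_{gh}=0\quad(3\le g<h),\qquad(s_{1g},s_{2g})=c_g(a,b)\quad(g\ge3),\tag{4.2}$$

*for some $c_3,\dots,c_m\in\mathbb R$ and some $a,b\in(0,1]$ with $ab=\rho$.*

(iii) *If $\Sigma_0=I_m$, then $T$ is the closure of $C$.*

PROOF. (i) At least three loadings of $\Sigma_0$ are nonzero, say the first three. Near $\Sigma_0$ the function $v=\sigma_{12}\sigma_{13}/\sigma_{23}$ is then smooth and positive. A matrix near $\Sigma_0$ lies in $F$ if and only if

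$$\sigma_{gh}=\sigma_{1g}\sigma_{1h}/v\qquad(2\le g<h).$$

These equations are necessary because $v=\gamma_1^2$. For sufficiency take $\gamma_1=\sqrt v$ and $\gamma_g=\sigma_{1g}/\sqrt v$ for $g\ge2$; the inequalities in (4.1) hold at $\Sigma_0$ and hence nearby. The equation for $\sigma_{23}$ is an identity. So $F$ is locally the graph of a smooth function of the $2m$ coordinates $\sigma_{11},\dots,\sigma_{mm}$, $\sigma_{12},\dots,\sigma_{1m}$ and $\sigma_{23}$, and $T$ is the graph of its derivative.

(ii) Let $S=\lim(\Sigma_n-\Sigma_0)/t_n$ with $\Sigma_n\in F$ tending to $\Sigma_0$. The loadings $\gamma_n$ of $\Sigma_n$ are bounded by (4.1). After changing signs and passing to a subsequence, they converge to a vector with nonnegative first entry. By (4.1), this vector is $(a,b,0,\dots,0)$ with $ab=\rho$ and $a,b\in(0,1]$. For $g\ge3$ we have $\gamma_{n1}\gamma_{ng}/t_n\to s_{1g}$, so $\gamma_{ng}/t_n\to c_g:=s_{1g}/a$. It follows that

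$$s_{2g}=\lim\gamma_{n2}\frac{\gamma_{ng}}{t_n}=bc_g,\qquad s_{gh}=\lim\gamma_{nh}\frac{\gamma_{ng}}{t_n}=0\quad(h>g),$$

which is (4.2).

Conversely, let $S$ satisfy (4.2) with $a,b<1$. Take the diagonal entries $1+ts_{gg}$ and the loadings

$$(a,\ b+ts_{12}/a,\ tc_3,\dots,tc_m).$$

For small $t>0$ these define a matrix in $F$ that equals $\Sigma_0+tS+O(t^2)$. Hence $S\in T$. The remaining cases $(a,b)=(1,\rho)$ and $(\rho,1)$ follow because $T$ is closed.

(iii) The cone $C$ contains $F-I_m$, so its closure contains $T$. Conversely, if $S\in C$, then $I_m+tS\in F$ for small $t>0$, so the closed set $T$ contains $C$. □

**5. Limiting distributions in one-factor analysis.** In this section the full model consists of all $\mathcal N_m(0,\Sigma)$ with $\Sigma$ positive definite.

5.1. *Normal covariance models.* Here Chernoff's argument is short, and it does not require a maximum likelihood estimator over $\Theta_0$ to exist. Give the symmetric matrices the norm

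$$\|S\|^2=\tfrac12\operatorname{tr}(S^2)=\sum_{g<h}s_{gh}^2+\tfrac12\sum_gs_{gg}^2.$$

Let $W$ be standard normal for this norm. Its entries on and above the diagonal are independent, with variance 2 on the diagonal and 1 above it.

LEMMA 5.1. *Let $\Theta_0$ be Chernoff-regular at the true covariance matrix $\Sigma_0\in\Theta_0$, with tangent cone $T$. If $A\Sigma_0A^\top=I_m$, then $\lambda_n\to_d\operatorname{dist}(W,ATA^\top)^2$.*

PROOF. Transforming the data and the hypothesis by $A$ leaves $\lambda_n$ unchanged, so assume $\Sigma_0=A=I_m$. Let $S_n$ be the sample second moment matrix, which is almost surely positive definite for $n\ge m$. Then

$$\lambda_n=n\inf_{\Sigma\in\Theta_0}D(S_n,\Sigma),\qquad D(S,\Sigma)=\sum_{i=1}^m(\mu_i-1-\log\mu_i),$$

where the $\mu_i$ are the eigenvalues of $\Sigma^{-1}S$. As $S,\Sigma\to I_m$, expansion of the logarithm gives

$$D(S,\Sigma)=(1+o(1))\|\Sigma^{-1/2}(S-\Sigma)\Sigma^{-1/2}\|^2=(1+o(1))\|S-\Sigma\|^2.\tag{5.1}$$

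In minimizing either $D(S,\Sigma)$ or $\|S-\Sigma\|$ over $\Theta_0$, we need only consider those $\Sigma$ that do at least as well as $I_m$. These tend to $I_m$ uniformly as $S\to I_m$. For $D$, the reason is that $D(S,\Sigma)\to0$ forces the eigenvalues $1/\mu_i$ of $S^{-1/2}\Sigma S^{-1/2}$ to tend to 1. Thus (5.1) applies to both infima, and

$$\lambda_n=(1+o_P(1))\operatorname{dist}\big(\sqrt n(S_n-I_m),H_n\big)^2.$$

The central limit theorem gives $\sqrt n(S_n-I_m)\to_dW$. The claim follows from (2.1) and the extended continuous mapping theorem ([12], Theorem 18.11). □

5.2. *The three limits.* The following is Theorem 6.1 of [7]. We identify symmetric matrices with vectors in $\mathbb R^{\binom{m+1}2}$ and let $Z$ be a standard normal vector in that space.

THEOREM 5.2. *Let $\lambda_n$ be the statistic (1.1) for the hypothesis $F$, and let $\Sigma_0=(\sigma_{gh})\in F$ be the true covariance matrix.*

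(i) *If two or more entries above the diagonal of $\Sigma_0$ are nonzero, then $\lambda_n\to_d\chi^2_{\binom{m+1}2-2m}$.*

(ii) *If $\sigma_{ij}$ is the only such entry, put $\rho=|\sigma_{ij}|/\sqrt{\sigma_{ii}\sigma_{jj}}$. Then $\lambda_n$ converges in distribution to the squared Euclidean distance from $Z$ to the closure of the set of symmetric $S$ that satisfy, for some $\eta\ge\rho/\sqrt{1-\rho^2}$,*

$$s_{gh}=0\quad\text{and}\quad s_{jg}=\eta s_{ig}\qquad\text{for all distinct }g,h\notin\{i,j\}.\tag{5.2}$$

(iii) *If $\Sigma_0$ is diagonal, then $\lambda_n$ converges in distribution to the squared Euclidean distance from $Z$ to the closure of $C$.*

PROOF. The normalization of Section 4 changes neither $\lambda_n$ nor the asserted limiting distributions. We apply Lemmas 4.1 and 5.1.

(i) The set $ATA^\top$ is a linear space of dimension $2m$, so the squared distance from $W$ has the stated chi-square distribution.

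(iii) Take $A=I_m$. The cone leaves the diagonal entries free, so the distance involves only the entries above the diagonal. On these, our norm is the Euclidean one and $W$ is distributed like $Z$.

(ii) Let $A$ replace the first variable $X_1$ by $(X_1-\rho X_2)/\sqrt{1-\rho^2}$ and keep the others. Then $A\Sigma_0A^\top=I_m$. The map $S\mapsto ASA^\top$ acts bijectively on the upper left $2\times2$ block, which is free in (4.2), and it fixes the lower right block. It sends the pair $(s_{1g},s_{2g})=c_g(a,b)$ to

$$bc_g(\kappa,1),\qquad\kappa=\frac{a/b-\rho}{\sqrt{1-\rho^2}}.$$

The ratio $a/b$ ranges over $[\rho,1/\rho]$, so $\kappa$ ranges over $[0,\sqrt{1-\rho^2}/\rho]$. The values $\kappa>0$ give exactly (5.2) with $\eta=1/\kappa$, and $\kappa=0$ is their limiting case. The closed set $ATA^\top$ is therefore the closure of the set (5.2). Its diagonal entries are free, and we conclude as in (iii). □

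REMARK 5.3. In [7], part (ii) requires $S$ to lie in the algebraic tangent cone in place of the conditions $s_{gh}=0$. That cone is the common zero set of the lowest order terms at $\Sigma_0$ of the polynomials vanishing on $F$. The two formulations describe the same set. In one direction, $\sigma_{ij}s_{gh}$ is the lowest order term of $(\sigma_{ij}+s_{ij})s_{gh}-s_{ig}s_{jh}$, which vanishes when $\Sigma_0+S\in F$. In the other, every lowest order term vanishes on $T$, as one sees by rescaling and taking limits. By Lemma 4.1(ii) it thus vanishes on the matrices (5.2) for an interval of values of $\eta$, and, being a polynomial, for all $\eta$.

**6. Conclusion.** The existence of a limiting distribution for a semi-algebraic hypothesis rests on one geometric fact: the scales at which the hypothesis comes close to a given direction form finitely many intervals. Lemma 3.1 proves this by calculus and linear algebra. Because (3.2) allows auxiliary variables, a model given by a polynomial parametrization is covered as it stands, with no need to show that its image is semi-algebraic.

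The earlier methods give more information about the map $\alpha$, which can be taken to be a reparametrized analytic arc. Ours need not be continuous away from zero. Neither the definition of Chernoff regularity nor the limit theorems ask for more.
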